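# Photon transport through a long chiral chain of emitters at arbitrary drive strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the light transmitted by a long chain of lossy two-level emitters chirally coupled to a waveguide, without truncating the photon number or the atomic correlations. For every drive power, detuning and coupling efficiency $0<\beta<1$, we prove that the transmitted power decays as $N^{-3/2}$ with the emitter number, and we find its prefactor and spectrum. The prefactor is fixed by an exact sum rule and is evaluated for weak coupling and for weak drive. The asymptotic second-order correlation function is obtained in closed form. It is exactly quadratic in the input power, and the transmitted pairs are fully phase coherent, however strongly the front of the chain is saturated.

---

Driven many-body systems with loss can rarely be solved once they contain more than a few excitations. Emitters coupled to one direction of a waveguide are among the simplest examples [1,2]. Mahmoodian *et al.* [3] solved this system in the two-photon sector. They found that the term of the transmitted power quadratic in the input decays as $N^{-3/2}$, and that photon bunching takes a universal form. Correlations and squeezing have since been observed with nanofiber-coupled atoms [4,5]. The theory has been extended to three photons at weak coupling [6] and to weakly saturated gases [7]. Exact many-photon results exist for the lossless chain [8] and for collective decay at vanishing coupling [9]. The lossy steady state at finite saturation has been treated by numerical cumulant expansions, truncated at up to fourth order [10,11]. Reference [10] found apparent consistency with the two-photon asymptote at large optical depth, but such truncations carry no error bound. Here we obtain the large-$N$ output of the full master equation at any drive strength.

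The physical picture is as follows. As recognized in Ref. [3], only photons detuned by about $\sqrt N$ linewidths cross a long chain. Such frequencies eventually exceed the Rabi frequency, so they probe only the short-time singularities of the field. Two processes create these singularities. The incident light lacks the two-photon cusp that the emitters impose, and each lost photon leaves a cusp in the photons that coincide with it. Both produce a $k^{-4}$ spectral tail, which the rest of the chain filters linearly. Related tails are known in quantum gases from the contact [12], from interaction quenches [13] and from atom loss [14]. The main difficulty is to prove that the filtering is indeed linear.

We take $N$ identical emitters with lowering operators $\sigma_j$, and write $n_j=\sigma_j^\dagger\sigma_j$ and $n=\sum_jn_j$. The total decay rate is one, with a fraction $\beta$ going into the waveguide and $\gamma=1-\beta$ into independent reservoirs. The drive has photon flux $P=\alpha^2$ and detuning $\delta$. Thus $\beta P$ is the ratio $P_{\rm in}/P_{\rm sat}$ of Ref. [3]. In normally ordered averages the field after emitter $j$ is $a_j=\alpha+\sqrt\beta\sum_{l\le j}\sigma_l$. With $z=\frac12-i\delta$, the cascaded master equation [15] has the Heisenberg generator

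$$
\begin{aligned}
\mathcal LY&=K^\dagger Y+YK+a_N^\dagger Ya_N+\gamma\sum_j\sigma_j^\dagger Y\sigma_j,\\
K&=-\tfrac P2-zn-\sqrt\beta\sum_j\sigma_j^\dagger a_{j-1}.
\end{aligned}\tag{1}
$$

In its steady state, let $P_j=\langle a_j^\dagger a_j\rangle$ and $q_j=\langle n_ja_{j-1}^\dagger a_{j-1}\rangle$. The quantity $\gamma q_j$ is the equal-time coincidence signal between a photon lost at emitter $j$ and a photon passing it. Let $S_N(k)$ be the output spectrum, with $k$ measured from the emitter resonance and $\int S_N\,dk/2\pi=P_N$. Finally, let $G_N^{(2)}(\tau)=\langle a_N^\dagger(0)a_N^\dagger(\tau)a_N(\tau)a_N(0)\rangle$.

**Theorem 1.** *Fix any $0<\beta<1$, $P>0$ and real $\delta$. Put $\xi_N=\sqrt{\beta\gamma N}$ and $\eta=1/300$. Both series in*

$$
\mathcal C=1+\frac{4\gamma}{P^2}\sum_{j\ge1}q_j=2+\frac{\beta\gamma\sum_{j\ge0}P_j-(\delta^2+\frac14)P}{\beta P^2}\tag{2}
$$

*converge, and the two expressions are equal. As $N\to\infty$,*

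$$
P_N=\mathcal C\,\frac{\beta^2P^2}{4\sqrt\pi\,\xi_N^3}\left[1+O(N^{-\eta})\right],\tag{3}
$$

$$
\int dk\left|S_N(k)-\mathcal C\beta^2P^2\,\frac{e^{-\xi_N^2/k^2}}{k^4}\right|=O(N^{-3/2-\eta}).\tag{4}
$$

*Uniformly in $\tau\ge0$, and with $b=1-2i\delta/\gamma$,*

$$
G_N^{(2)}(\tau)=\frac{\beta^2P^2}{4\pi^2\xi_N^2}\left[\left|\int_{\mathbb R}dy\,\frac{e^{-b/y^2}}{y^2}\cos(y\xi_N\tau)\right|^2+O(N^{-\eta})\right].\tag{5}
$$

*The pair coherence $\mathcal R_N=|\langle a_N^2\rangle|^2/G_N^{(2)}(0)$ equals $1-O(N^{-\eta})$.*

On resonance, Eq. (5) coincides with the two-photon formula of Ref. [3]. The theorem shows that this formula receives no saturation correction at leading order in $N$. Saturation enters the power and the spectrum only through the number $\mathcal C$. The normalized bunching is

$$
g^{(2)}(0)\simeq\frac{4\xi_N^4}{|b|\,\mathcal C^2\beta^2P^2}.
$$

At any nonzero drive it therefore grows as $N^2$, whereas the weak-drive expansion gives exponential growth.

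Guan *et al.* [11] expressed the Bell parameter of an idealized equal-time Franson test as $2\sqrt2\,(\mathcal R^2g^2+1)^{1/2}/(1+g)$, where $g=g^{(2)}(0)$. By Theorem 1, this expression tends to the Tsirelson value $2\sqrt2$ at every drive strength.

The prefactor can be evaluated in two limits, each taken after $N\to\infty$.

**Theorem 2.** *(a) If $\beta\to0$ at any fixed saturation $\beta P$ and detuning $\delta$, then $\mathcal C\to3$.*

*(b) If $P\to0$ at fixed $\beta$ and $\delta$, then $\mathcal C\to1+(\gamma/\beta)\sum_{j\ge1}|\Delta_j|^2$, where*

$$
\sum_{j\ge1}\Delta_jx^j=\frac{y^2-1}{1-\beta y/(2z)},\qquad y=\sqrt{\frac{1-x}{1-t_0^2x}},\qquad t_0=1-\frac\beta z.\tag{6}
$$

Part (a) makes Eq. (3) explicit for weakly coupled emitters, even far above saturation.

Part (b) corrects the resonant weak-drive prefactor $(3-2\beta\gamma)/(1-2\beta\gamma)$ of Ref. [3]. That value follows from Eq. (2) if $q_j$ is evaluated with uncorrelated photons. The correlated part, called $\Phi_M$ in Ref. [3] and dropped there, contributes at the same order in $N$. The two prefactors agree as $\beta\to0$. At $\beta=\frac12$, however, Eq. (6) gives $\Delta_1=-2$, $\Delta_2=1$ and $\Delta_3=-\frac14$, so the prefactor exceeds $6$ instead of being $5$.

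The proofs are in the Supplementary Material. An exact energy balance first gives $P_N\lesssim N^{-1+\epsilon}$. Dispersion then separates photons that travel together, which bounds the $q_j$. Inserting this bound into an exact propagation formula raises the decay exponent by $1/8$, and four such steps reach $3/2$. At that point the nonlinearity far from the entrance is negligible and the leading terms can be read off.

The results suggest two experimental tests without fitted parameters. The coincidence signal (5) should stay quadratic in $P$ through saturation, and Eq. (2) relates the tail of the transmission curve to the area under it. Our error constants depend on $\beta$, $\delta$ and $P$, and $\eta$ is not optimized, so we do not determine the length at which the asymptotics set in. Each emitter removes a flux of at most $\gamma$, so $N\gtrsim P/\gamma$ is necessary. Backscattering and pure dephasing are not included.

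In summary, the power-law transport found for two photons holds in the full many-body steady state. One constant carries all the effects of saturation on the asymptotic power and spectrum, and the pair correlations are independent of it.

---

# Supplementary Material

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\beta,\delta,P$. For quantities involving $O(N)$ emitters, $A\prec B$ means

$$
A\le C_{\epsilon,r}(N^\epsilon B+N^{-r})\quad\text{for all }\epsilon,r>0,
$$

uniformly in site indices and times. Inside time integrals the $N^{-r}$ terms carry the integrable weight of the kernel.

We put $\kappa=\beta\gamma$, $X_j=\sigma_ja_{j-1}=\sigma_ja_j$ and $F_j=\sigma_j^\dagger X_j$. These obey

$$
a_j^2-a_{j-1}^2=2\sqrt\beta X_j,\qquad[\sigma_i,F_j]=\delta_{ij}X_j.\tag{S1}
$$

## Constructing the stationary process

Since $K+K^\dagger=-a_N^\dagger a_N-\gamma n$,

$$
\mathcal LY=[Y,K]+a_N^\dagger[Y,a_N]+\gamma\sum_j\sigma_j^\dagger[Y,\sigma_j].
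$$

If $Y$ acts on the first $j$ emitters, this does not depend on $N\ge j$.

The steady state $\rho$ is unique. Indeed, the support of any steady state is invariant under every $\sigma_j$, so it contains the ground state. Two distinct steady states would give two with orthogonal supports, namely the positive and negative parts of their difference.

Define $\langle Y,Z\rangle=\langle Y^\dagger Z\rangle$ and $\|Y\|^2=\langle Y,Y\rangle$, so that $\|X_j\|^2=\|F_j\|^2=q_j$. Stationarity gives

$$
\mathcal E(Z):=-2\,{\rm Re}\langle Z,\mathcal LZ\rangle=\|[Z,a_N]\|^2+\gamma\sum_j\|[Z,\sigma_j]\|^2.
$$

We call a polynomial in the $\sigma_j$ *lowering*. If $Z$ is lowering, then $\mathcal E(Z)=0$ and $\mathcal L(YZ)=(\mathcal LY)Z+Y\mathcal LZ$. With $\partial=\mathcal L-i\delta$, it follows that $\langle\partial Y,Z\rangle=-\langle Y,\partial Z\rangle$. The equation of motion is

$$
(\partial+\tfrac12)\sigma_j=-\sqrt\beta(1-2n_j)a_{j-1}=-\sqrt\beta a_{j-1}+2\sqrt\beta F_j.\tag{S2}
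$$

*Time translations.* By the regression theorem [16], operators define vectors in a Hilbert space carrying a unitary group $U_s=e^{-i\omega s}$, with $\langle U_sY,Z\rangle=\langle e^{s\mathcal L}Y,Z\rangle$ for $s\ge0$. Operator products are always formed before $U_s$ is applied.

For a continuous, piecewise smooth, exponentially decaying operator function $Z(s)$, we have the Itô isometry

$$
M[Z]:=Z(0)+\int_0^\infty U_{-s}(Z'-\mathcal LZ)\,ds,\qquad\|M[Z]\|^2=\int_0^\infty\mathcal E(Z(s))\,ds.\tag{S3}
$$

To check it, let $M_v$ be the same expression with upper limit $v$. Duhamel's formula gives $\langle M_v,U_{-v}Y\rangle=\langle Z(v),Y\rangle$ for every $Y$. Hence $\frac d{dv}\|M_v\|^2=\frac d{dv}\|Z(v)\|^2+\mathcal E(Z(v))$, which integrates to (S3).

We use two consequences.

- For lowering $Y$, the choice $Z=e^{-s}Y$ gives $\mathcal LY=-i\omega Y$.
- For scalar $f$ vanishing at $s\le0$, we have $U_{-v}M[fY]=M[f(\cdot-v)Y]$ for $v\ge0$. Polarizing (S3) shows that $M[fY]$ has spectral measure $\mathcal E(Y)|\hat f|^2d\omega/2\pi$, where $\hat f=\int fe^{i\omega s}ds$.

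*Excitation number.* Let $\mathcal L_xY=\mathcal LY+(x-1)a_N^\dagger Ya_N$. Using $\sigma_jx^n=x^{n+1}\sigma_j$ in Eq. (1), the terms linear in $\alpha$ cancel, and

$$
\mathcal L_xx^n=(x-1)(Px^n-\gamma nx^{n-1}).\tag{S4}
$$

Averaging gives $\langle a_N^\dagger x^na_N\rangle+\gamma\langle nx^{n-1}\rangle=P\langle x^n\rangle$. Repeated differentiation at $x=1$ then gives

$$
\langle n(n-1)\cdots(n-d+1)\rangle\le(P/\gamma)^d,\qquad\langle2^n\rangle\le e^{P/\gamma}.\tag{S5}
$$

Suppose $Y$ does not raise $n$ and has operator norm polynomial in $N$. Cutting at $n=C\log N$ shows that $\|(n+1)^dY\|\prec\|Y\|$. We use this together with

$$
\sum_j\|\sigma_jY\|^2=\|n^{1/2}Y\|^2,\qquad\Big\|\sum_j\sigma_j^\dagger Y_j\Big\|^2\le\sum_j\|(n+1)^{1/2}Y_j\|^2.\tag{S6}
$$

These hold in any state, the second by duality from the first. In particular, $\|\sum_{j\in I}F_j\|^2\prec\sum_{j\in I}q_j$ for any set $I$ of sites.

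*Photon counts.* Let $\rho_a(s)=e^{s\mathcal L^*}(a_N\rho a_N^\dagger)$. For every $O\ge0$ of polynomial operator norm,

$$
\int_v^{v+1}{\rm Tr}[O\rho_a(s)]\,ds\prec\langle O\rangle\qquad(v\ge0).\tag{S7}
$$

To prove this, let $\rho^{(m)}\ge0$ be the unnormalized state after unit time with exactly $m$ output counts. Then $\sum_m\rho^{(m)}=\rho$ and $\sum_mm\rho^{(m)}=\int_0^1\rho_a\,ds$. The semigroup generated by $\mathcal L_2$ is positive, so (S4) gives

$$
\sum_m2^m\,{\rm Tr}\rho^{(m)}=\langle e^{\mathcal L_2}1\rangle\le\langle e^{\mathcal L_2}2^n\rangle\le e^{P+P/\gamma}.
$$

Cutting at $m=C\log N$ proves (S7) for $v=0$. For $v>0$, replace $O$ by $e^{v\mathcal L}O$.

## Balance laws

Define $\nu_j=\langle n_j\rangle$, $D_j=\partial a_j$, $T_j=\|D_j\|^2$ and $G_j=\|a_j^2\|^2$.

From ${\rm Re}\langle\sigma_j,\partial\sigma_j\rangle=0$ we get $2\sqrt\beta\,{\rm Re}\langle\sigma_j,a_{j-1}\rangle=-\nu_j$, and hence

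$$
P_{j-1}-P_j=\gamma\nu_j.\tag{S8}
$$

Thus $P_j$ is nonincreasing. Equation (S2) also gives

$$
\begin{aligned}
\|\partial\sigma_j\|^2&=\beta P_{j-1}-\nu_j/4,\\
{\rm Re}\langle D_{j-1},\sigma_j\rangle&=\sqrt\beta(P_{j-1}-2q_j)-\nu_j/(4\sqrt\beta),\\
{\rm Re}\langle D_{j-1},F_j\rangle&=\tfrac12q_j+\sqrt\beta\,{\rm Re}\langle X_j,a_{j-1}^2\rangle=(\tfrac12-\beta)q_j+\tfrac14(G_j-G_{j-1}).
\end{aligned}
$$

The first line uses the unitarity of $1-2n_j$. The second uses $\langle D_{j-1},\sigma_j\rangle=-\langle a_{j-1},\partial\sigma_j\rangle$. The third uses ${\rm Re}\langle X_j,\mathcal LX_j\rangle=0$ and (S1).

Since ${\rm Re}\langle D_{j-1},a_{j-1}\rangle=0$,

$$
T_j-T_{j-1}=-\sqrt\beta\,{\rm Re}\langle D_{j-1},\sigma_j\rangle+4\beta\,{\rm Re}\langle D_{j-1},F_j\rangle+\beta\|\partial\sigma_j\|^2.
$$

Substituting the three identities gives

$$
E_j:=T_j+\tfrac14P_j-\beta G_j,\qquad E_{j-1}-E_j=\kappa(P_{j-1}-4q_j),\tag{S9}
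$$

with $E_0=|z|^2P-\beta P^2$. The quantity $E_j$ has the form of an attractive Lieb–Liniger energy. It is conserved when $\gamma=0$, in accordance with integrability [8].

For lowering $Y$, apply $g(0)\le\int_0^1(g+|g'|)\,ds$ to $g(s)={\rm Tr}[Y^\dagger Y\rho_a(s)]$. Cauchy–Schwarz and (S7) give $\|Ya_N\|^2\prec\|Y\|^2+\|Y\|\|\partial Y\|$. We apply this to a chain of length $j$, with $Y=\sigma_j$ and $Y=a_j$. Since $\nu_j\le4\beta P_{j-1}$,

$$
q_j\prec(\nu_jP_{j-1})^{1/2},\qquad G_j\prec P_j+(P_jT_j)^{1/2}.\tag{S10}
$$

Let $A=\sum_{j<N}P_j$. Summing (S9) and using $\sum_j\nu_j\le P/\gamma$ gives $T_N+\kappa A\prec1+\sqrt A+\sqrt{T_N}$. Therefore

$$
T_N+G_N+\sum_{j\le N}q_j\prec1,\qquad P_N\prec N^{-1}.\tag{S11}
$$

## Bounding the coincidences

**Lemma.** *If $P_J\prec J^{-p}$ with $1\le p\le\frac32$, then*

$$
Q_J:=\sum_{j>J}q_j\prec J^{3/8-p}.\tag{S12}
$$

Equations (S8) and (S10) alone give $\sum_{J<j\le5J}q_j\prec J^{1/2-p}$. The gain of $1/8$ comes from a space-time estimate on the diagonal of a two-body amplitude, in the spirit of Ref. [17].

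*Localization.* Let $\chi_j$ be piecewise linear, equal to $1$ on $[2J,4J]$ and to $0$ outside $(J,5J)$. Put $\chi_j'=\chi_j-\chi_{j-1}$ and

$$
A_j=\chi_ja_j,\qquad\bar A_j=\frac{A_j+A_{j-1}}2,\qquad b_j=\frac{A_j-A_{j-1}}{\sqrt\beta}=\chi_j\sigma_j+\frac{\chi_j'a_{j-1}}{\sqrt\beta}.
$$

By (S2),

$$
(\partial+\tfrac\gamma2)b_j+\sqrt\beta\bar A_j=r_j:=2\sqrt\beta\chi_jF_j+\frac{\chi_j'}{\sqrt\beta}\left[D_{j-1}+(\tfrac12-\beta)a_{j-1}\right].
$$

Define $\psi_{jl}=b_jb_l$, $\phi_{jl}=\sqrt\beta(\bar A_jb_l+b_j\bar A_l)$ and $\zeta_{jl}=r_jb_l+b_jr_l$. Then

$$
(\mathcal L-2i\delta+\gamma)\psi+\phi=\zeta,\qquad\phi_{jj}=2\sqrt\beta X_j\quad(2J<j\le4J).\tag{S13}
$$

*Norms.* The matrix expressing the $b_j$ in terms of the $\sigma_i$ has norm at most $6$, because its off-diagonal part has Hilbert–Schmidt norm at most $5$. The constant parts of the $b_j$ have bounded $\ell^2$ norm. Hence $\sum_j\|b_jY\|^2\lesssim\|(n+1)^{1/2}Y\|^2$.

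By (S8), (S10) and (S11),

$$
\sum_l\|b_l\|^2\lesssim P_J,\qquad\sum_l\|\bar A_l\|^2\lesssim JP_J,\qquad\sum_l\|r_l\|^2\prec J^{1/2-p}+J^{-1}.
$$

To treat $r_jb_l=b_lr_j-[b_l,r_j]$, note that $[\sigma_i,D_j]=2\beta X_i$ for $i\le j$ and vanishes otherwise. Thus

$$
\sum_{j,l}\|[b_l,r_j]\|^2\le36\sum_{j,i}\|[\sigma_i,r_j]\|^2\lesssim\sum_{J<j\le5J}q_j+\frac1J\sum_{i\le5J}q_i.
$$

Since $p\le\frac32$, we obtain

$$
\sum_{j,l}\|\psi_{jl}\|^2\prec J^{-p},\qquad\sum_{j,l}\|\phi_{jl}\|^2\prec J^{1-p},\qquad\sum_{j,l}\|\zeta_{jl}\|^2\prec J^{1/2-p}.\tag{S14}
$$

*The diagonal.* Fourier transform in $(j,l)$ with the factor $e^{-ij\theta_1-il\theta_2}$. Put $k_i=\frac\beta2\cot\frac{\theta_i}2$ and $u=k_1+k_2$. Then

$$
\hat\phi=-iu\hat\psi,\qquad-i(\omega+2\delta+u)\hat\psi=\hat\zeta-\gamma\hat\psi.
$$

The transform of $\phi_{jj}$ is $\int\hat\phi(\theta,\Theta-\theta)\,d\theta/2\pi$. Apply Cauchy–Schwarz with the weight $W=1+u^2/\Lambda^2+(\omega+2\delta+u)^2/\mu^2$, where $\Lambda,\mu>0$. This gives

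$$
\sum_j\|\phi_{jj}\|^2\le\left(\sup_{\omega,\Theta}\int\frac{d\theta}{2\pi}\frac{u^2}W\right)\sum_{j,l}\left(\|\psi_{jl}\|^2+\frac{\|\phi_{jl}\|^2}{\Lambda^2}+\frac{\|\zeta_{jl}-\gamma\psi_{jl}\|^2}{\mu^2}\right).\tag{S15}
$$

Fix $\Theta\ne0$ and let $c=\frac\beta2\cot\frac\Theta2$. The cotangent addition formula gives $k_1k_2=cu+\beta^2/4$. Therefore

$$
(k_1-k_2)^2=u^2-4cu-\beta^2=(u-u_+)(u-u_-),\qquad u_-<0<u_+.
$$

Also $|du/d\theta|=|u||k_1-k_2|/\beta$, and each value of $u$ occurs at most twice. On the branches $u>u_+$ and $u<u_-$ respectively, it follows that

$$
u^2|d\theta|\le\beta|u|^{1/2}|u-u_\pm|^{-1/2}|du|.
$$

Since $W\ge(|u|/\Lambda)^{1/2}[1+(\omega+2\delta+u)^2/\mu^2]^{3/4}$, the supremum in (S15) is at most a constant times

$$
\sqrt\Lambda\,\sup_v\int\frac{du}{|u-v|^{1/2}(1+u^2/\mu^2)^{3/4}}\lesssim\sqrt{\Lambda\mu}.
$$

Choose $\Lambda=J^{1/2}$ and $\mu=J^{1/4}$. Then (S13)–(S15) give $\sum_{2J<j\le4J}q_j\prec J^{3/8-p}$. Summing over dyadic intervals proves the lemma. ∎

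## Constructing the propagation kernels

Put $k=\omega+\delta$ and $t=1-\beta/(\frac12-ik)$, so that $|t|^2=1-\kappa/(k^2+\frac14)$. As an identity between vectors, (S2) reads

$$
a_j=ta_{j-1}+\frac{2\beta}{\frac12-ik}F_j.\tag{S16}
$$

For $r=1,2,3$, let $h_m^{(r)}(s)$ be the causal kernel with transform $\sqrt\beta\,t^m(\frac12-ik)^{-r}$. The first is $h_m=h_m^{(1)}=\sqrt\beta e^{-zs}L_m(\beta s)$, where $L_m$ is the Laguerre polynomial. The kernels satisfy

$$
h_m^{(r)}-h_{m+1}^{(r)}=\beta h_m^{(r+1)},\qquad\Big(\frac d{ds}+z\Big)h_m^{(r+1)}=h_m^{(r)},\qquad h_m^{(r+1)}(0)=0.
$$

We use two classical bounds [18]. The quantity $e^{-x/2}|L_m(x)|$ is at most $1$ for $x\ge0$, and at most $C[(m+1)x]^{-1/4}$ for $0<x\le2m+1$. They imply

$$
|h_m^{(r)}(s)|\lesssim e^{-\gamma s/2},\qquad|h_m(s)|^2\lesssim\frac{e^{-\gamma s/2}}{\sqrt{(m+1)s}}.\tag{S17}
$$

From $|t|^{2m}\le e^{-\kappa m/(k^2+1/4)}$ we get, for $m\le N$,

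$$
\int_0^\infty|h_m^{(r)}|^2ds\lesssim(m+1)^{1/2-r},\qquad\sup_{\tau\ge0,\,\omega}\left|\int_0^\infty h_m^{(r)}(\tau+s)e^{i\omega s}ds\right|\prec(m+1)^{-r/2}.\tag{S18}
$$

The second bound is immediate at $\tau=0$. For $\tau>0$, replace the step at $\tau$ by a trapezoid of length $C\log N$ with ramps of width $N^{-C}$. By (S17) the error is an arbitrarily high inverse power of $N$. The transform of the trapezoid has $L^1$ norm $O(\log N)$, which proves the bound.

Call an interval $I$ of sites a *block of depth $d$* if $|I|\lesssim\sqrt d$ and $N-j+1$ is comparable to $d$ on $I$. Summation by parts and (S18) give

$$
\Big\|\sum_{j\in I}\int_0^\infty h_{N-j}^{(r)}(\tau+s)U_{-s}Y_j\,ds\Big\|\prec d^{-r/2}\max_i\Big\|\sum_{j\in I,\,j\le i}Y_j\Big\|\qquad(r=1,2).\tag{S19}
$$

Finally, define

$$
B(s)=\frac\alpha{\sqrt\beta}\Big(h_N(s)+z\int_0^sh_N\Big)+\sum_jh_{N-j}(s)\sigma_j,\qquad R(s)=2\sqrt\beta\sum_jh_{N-j}(s)F_j.
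$$

Then $B(0)=a_N$, and $B(\infty)=\alpha t_0^N$ is exponentially small. The identity $h_m'=-zh_m-\beta\sum_{i<m}h_i$ gives $\mathcal LB-B'=R$. Since $B$ is lowering, (S3) yields

$$
B(\tau)=\alpha t_0^N+\int_0^\infty U_{-s}R(\tau+s)\,ds.\tag{S20}
$$

## Output power

We split the sum in (S20) at a site $J\le\sqrt N$.

*Sites $j>J$.* Define

$$
\bar q_N=\sum_{N/2<j\le N}q_j(N-j+1)^{-1/2}.
$$

The interval $(J,\sqrt N]$ is one block of depth $N$. Each dyadic interval $(J',2J']$ within $(\sqrt N,N/2]$ consists of $O(J'/\sqrt N)$ such blocks. We divide $(N/2,N]$ into the blocks $i^2\le N-j+1<(i+1)^2$. By (S19), (S6) and Cauchy–Schwarz over blocks, the total contribution has norm

$$
\prec\varepsilon_{\rm far}:=N^{-1/2}Q_J^{1/2}+N^{-3/4}\max_{\sqrt N\le J'\le N}(J'Q_{J'})^{1/2}+\bar q_N^{1/2}.
$$

*Sites $j\le J$.* Let $Z_\tau(s)=2\sqrt\beta\sum_{j\le J}h_{N-j}^{(2)}(\tau+s)F_j$. By the definition of $M$, these sites contribute

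$$
M[Z_\tau]-Z_\tau(0)+\int_0^\infty U_{-s}(\mathcal L+z)Z_\tau(s)\,ds.\tag{S21}
$$

Use $\mathcal Ln_j=-n_j-\sqrt\beta(\sigma_j^\dagger a_{j-1}+a_{j-1}^\dagger\sigma_j)$ and telescope with (S1). This gives

$$
\sum_{j\le i}(\mathcal L+z)F_j=\sum_{j\le i}\sigma_j^\dagger\Big[\sigma_jD_{j-1}-\tfrac12X_j-\sqrt\beta a_{j-1}^2-\tfrac{\sqrt\beta}2(a_i^2-a_j^2)\Big]-\tfrac\alpha2(a_i^2-P).
$$

By (S6) and (S11) its norm is $\prec\sqrt i$. Hence (S19) bounds the integral in (S21) by $\prec J^{1/2}/N$.

Next, (S1) gives

$$
4\mathcal E\Big(\sum_{j\le i}F_j\Big)=\|a_i^2-P\|^2+4\gamma\sum_{j\le i}q_j=:P^2\mathcal C_i\prec1.
$$

In $M[Z_\tau]$ we replace each $h_{N-j}^{(2)}$ by $h_N^{(2)}$. This changes $Z_\tau$ by $2\beta^{3/2}\sum_{i\le J}h_{N-i}^{(3)}\sum_{j=i}^JF_j$. By (S3) and (S18), the resulting error is $\prec JN^{-5/4}\le J^{1/2}/N$.

Combining the two ranges of sites,

$$
\begin{gathered}
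\|B(\tau)-V_\tau+Z_\tau(0)\|\prec J^{1/2}/N+\varepsilon_{\rm far},\\
V_\tau=M\Big[2\sqrt\beta\,h_N^{(2)}(\tau+\cdot)\sum_{j\le J}F_j\Big].
\end{gathered}\tag{S22}
$$

Here $\|V_\tau\|^2\prec N^{-3/2}$ and $Z_0(0)=0$. The same replacement of kernels gives $\int_0^\infty\|Z_\tau(0)\|^2d\tau\prec N^{-3/2}$.

The vector $V_0$ has spectral density

$$
\beta^2P^2\mathcal C_J\,\frac{|t|^{2N}}{(k^2+\frac14)^2}.\tag{S23}
$$

The region $|k|<N^{2/5}$ contributes less than any power of $N$. Outside it, the last factor equals $k^{-4}e^{-\xi_N^2/k^2}[1+O(N^{-3/5})]$. Moreover,

$$
\int\frac{dk}{2\pi}\frac{e^{-\xi_N^2/k^2}}{k^4}=\frac1{4\sqrt\pi\,\xi_N^3}.
$$

*Reaching the exponent $3/2$.* Suppose $P_N\prec N^{-p}$ with $1\le p\le\frac32$. Take $\tau=0$ and $J=\lfloor\sqrt N\rfloor$ in (S22). The lemma gives

$$
P_N\prec N^{-3/2}+N^{-p-1/8}+\bar q_N,\qquad\sum_{N/2\le N'\le2N}\bar q_{N'}\lesssim\sqrt N\,Q_{N/4}\prec N^{7/8-p}.\tag{S24}
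$$

Some $N'\in[N/2,N]$ therefore has $\bar q_{N'}\prec N^{-p-1/8}$. Since $P_N\le P_{N'}$, the exponent improves to $\min(p+\frac18,\frac32)$. Starting from (S11), four steps give

$$
P_N\prec N^{-3/2},\qquad Q_N\prec N^{-9/8},\qquad G_N\prec N^{-3/4}.\tag{S25}
$$

Both series in Eq. (2) thus converge. With $\mathcal C$ defined by the first of them, $|\mathcal C_J-\mathcal C|\prec J^{-3/8}$.

*The leading term.* Now take $J=\lfloor N^{8/17}\rfloor$. Equation (S22) becomes

$$
\|a_N-V_0\|\prec N^{-3/4-1/68}+\bar q_N^{1/2}.\tag{S26}
$$

By (S24), on each side of $N$ and within a distance $N^{15/16}$, there is an $N'$ with $\bar q_{N'}\prec N^{-25/16}$. At these two lengths, (S23) and (S26) give Eq. (3) with relative error $O(N^{-1/70})$. Monotonicity of $P_N$ extends this to every $N$.

It remains to control $\bar q_N$ at every $N$. For $\ell\le N^{7/8}$, the estimate just proved and (S8) give $\sum_{N-\ell<j\le N}\nu_j\lesssim N^{-3/2-1/70}$. Then (S10) gives

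$$
\sum_{N-\ell<j\le N}q_j\prec\ell^{1/2}N^{-3/2-1/140}.
$$

Sites with $N-j\ge N^{7/8}$ contribute $\prec N^{-7/16-9/8}$ to $\bar q_N$. Summing dyadically in $\ell$,

$$
\bar q_N\prec N^{-3/2-1/140}.\tag{S27}
$$

The spectral measures of two vectors $v,v'$ differ in total variation by at most $\|v-v'\|(\|v\|+\|v'\|)$. Hence (S23), (S26) and (S27) prove Eq. (4).

*The sum rule.* By (S16), for fixed $J$,

$$
ka_N=t^{N-J}ka_J+\sum_{j>J}\frac{2\beta k\,t^{N-j}}{\frac12-ik}F_j.
$$

The first term tends to zero by dominated convergence. The multipliers in the sum are bounded, and consecutive ones differ by $O((N-j+1)^{-1/2})$. Their total variation over $(J',2J']$ is therefore $O(\sqrt{J'})$.

Summation by parts, (S6) and (S25) bound the contribution of that interval by $C_\epsilon J'^{-1/16+\epsilon}$, uniformly in $N$. Letting $N\to\infty$ and then $J\to\infty$ shows that $T_N=\|ka_N\|^2\to0$. Thus $E_N\to0$, and summing (S9) proves the second equality in Eq. (2).

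## Second-order correlation function

By (S6) and (S17),

$$
R(s)^\dagger R(s)\lesssim e^{-\gamma s/2}s^{-1/2}\,O,\qquad O=\sum_j\frac{X_j^\dagger(n+1)X_j}{\sqrt{N-j+1}}.
$$

Split $O=O_<+O_>$ at $J=\lfloor N^{16/17}\rfloor$. Since $X_j=\alpha\sigma_j+\sqrt\beta\sum_{l<j}\sigma_j\sigma_l$, Cauchy–Schwarz gives the first of the following bounds. The second follows from (S25) and (S27):

$$
O_<\lesssim N^{-1/2}J(n+1)^3,\qquad\langle O_>\rangle\prec N^{-1/2}Q_J+\bar q_N\prec N^{-3/2-1/140}.\tag{S28}
$$

*Reduction to equal times.* The function $g(s)={\rm Tr}[B(s)^\dagger B(s)\rho_a(\tau-s)]$ runs from $g(0)=G_N^{(2)}(\tau)$ to $g(\tau)=\|B(\tau)a_N\|^2$. Its derivative is $-2\,{\rm Re}\,{\rm Tr}[B^\dagger R\rho_a]$, so $|(\sqrt g)'|^2\le{\rm Tr}[R^\dagger R\rho_a]$.

Integrate over unit intervals with Cauchy–Schwarz. For $O_>$ use (S7). For $O_<$ use ${\rm Tr}\rho_a=P_N$, with (S7) controlling the sector $n>C\log N$. The result is

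$$
\left|\sqrt{G_N^{(2)}(\tau)}-\|B(\tau)a_N\|\right|\prec\left(N^{-1/2}JP_N+\langle O_>\rangle\right)^{1/2}\prec N^{-9/17}.\tag{S29}
$$

*Propagating the pair.* Apply (S3) to the lowering operator $B(\tau+s)B(s)-Pt_0^{2N}$, and commute $R$ to the left using (S1). This gives

$$
\begin{aligned}
B(\tau)a_N={}&Pt_0^{2N}+\sum_jw_{N-j}(\omega)(a_j^2-a_{j-1}^2)\\
&+\int_0^\infty U_{-s}\left[R(\tau+s)B(s)+R(s)B(\tau+s)\right]ds,
\end{aligned}\tag{S30}
$$

where $w_m(\omega)=\int_0^\infty h_m(\tau+s)h_m(s)e^{i\omega s}ds$.

*The integral in (S30).* The operator $B(s)$ commutes with every $X_j$. Its constant part is bounded, and its coefficients obey $\sum_{m<N}|h_m(s)|^2\lesssim\sqrt{N/s}$. Hence (S6) and (S28) give

$$
\|R(s')B(s)\|^2\prec\frac{e^{-\gamma s'/2}}{\sqrt{s'}}\left[N^{-1/2}J\|B(s)\|^2+(1+s^{-1/2})N^{-1-1/140}\right].
$$

By (S22) and (S27), $\|B(s)\|\prec N^{-3/4}+\|Z_s(0)\|$, and the last term has $L^2(ds)$ norm $\prec N^{-3/4}$. The integral in (S30) is therefore $\prec N^{-1/2-1/280}$, uniformly in $\tau$.

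*The sum in (S30).* By (S18), $|w_m|\lesssim(m+1)^{-1/2}$ and $|w_m-w_{m+1}|\lesssim(m+1)^{-1}$. By (S25), $\sum_{j>J_1}\sqrt{q_j}\prec J_1^{-1/16}$. Take $J_1=\lfloor N^{1/4}\rfloor$ and distinguish three ranges.

- Sites $j>N/2$ contribute $\prec Q_{N/2}^{1/2}\prec N^{-9/16}$, by Cauchy–Schwarz.
- Sites $J_1<j\le N/2$ contribute $\prec N^{-1/2-1/64}$.
- For $j\le J_1$, replacing $w_{N-j}$ by $w_N$ costs $O(J_1/N)$. The sum then telescopes to $w_N(\omega)(a_{J_1}^2-P)$, and $\|a_{J_1}^2\|\prec N^{-3/32}$.

Constants are eigenvectors of $\omega$ with eigenvalue zero, so

$$
\|B(\tau)a_N+Pw_N(0)\|=O(N^{-1/2-\eta}).\tag{S31}
$$

Finally, Parseval's formula gives

$$
\begin{aligned}
w_N(0)&=\beta\int\frac{d\omega}{2\pi}\frac{\cos\omega\tau}{z^2+\omega^2}\left[1-\frac{\kappa b}{z^2+\omega^2}\right]^N\\
&=\frac\beta{2\pi\xi_N}\int dy\,\frac{e^{-b/y^2}}{y^2}\cos(y\xi_N\tau)+O(N^{-1}).
\end{aligned}
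$$

The bracket is $t(\omega)t(-\omega)$, so the second line follows by splitting at $|\omega|=N^{2/5}$, as after (S23).

Together with (S29) and (S31), this proves Eq. (5). At $\tau=0$ the $y$ integral is $\sqrt{\pi/b}\ne0$. Equation (S31) then says that $a_N^2$ is a constant up to relative error $O(N^{-\eta})$, which gives the statement about $\mathcal R_N$. This completes the proof of Theorem 1. ∎

## Computing the prefactor

Both limits in Theorem 2 need a tail bound with explicit constants. Let $n_>=\sum_{J<j\le N}n_j$ and $\mu_J=\sup_N\langle n_>^3\rangle$. We claim that

$$
Q_J\le\frac{T_J+P_J/4}{4\kappa}+256\,\beta\mu_J.\tag{S32}
$$

For $l>J$, the operator $\tilde a_l=a_l-a_N$ lowers $n_>$ by one. For a vector $v$ with $n_>=m$, telescoping gives

$$
\|\sigma_j\tilde a_jv\|^2\le\sqrt\beta\sum_{l>j}\|\sigma_j\sigma_lv\|\left(\|\sigma_j\tilde a_{l-1}v\|+\|\sigma_j\tilde a_lv\|\right).
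$$

The sum over $j>J$ is at most $2\sqrt\beta\,m^{3/2}\|v\|(\sum_{l>J}\|\tilde a_lv\|^2)^{1/2}$. Apply Cauchy–Schwarz over the sectors of $n_>$ and use $\|\tilde a_l\|^2\le4P_l$. With $A=\sum_{l\ge J}P_l$, we get

$$
\sum_{J<j\le N}q_j\le2NP_N+8(\beta\mu_JA)^{1/2}.
$$

Letting $N\to\infty$ gives $Q_J\le A/8+128\beta\mu_J$. By (S9), $A=E_J/\kappa+4Q_J$, and (S32) follows.

### Weak coupling

Fix $u_0=\sqrt{\beta P}$ and a depth $x_0$, and let $J=\lfloor x_0/\beta\rfloor$. Constants in this subsection may depend on $u_0,\delta,x_0$, but not on $\beta\le\frac12$.

Put $\lambda_j=\sqrt\beta a_j$. An operator $Y$ on emitter $j$ obeys

$$
\mathcal LY=-z[Y,n_j]+\sigma_j^\dagger[Y,\sigma_j]+[\sigma_j^\dagger,Y]\lambda_{j-1}+\lambda_{j-1}^\dagger[Y,\sigma_j].
$$

Replacing $\lambda_{j-1}$ by a number $u$ gives the optical Bloch generator $\mathcal L^u$. It contracts differences of Bloch vectors at rate at least $\frac12$, and its steady state has $\langle\sigma\rangle_u=-u\bar z/(|z|^2+2|u|^2)$.

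Define the mean-field sequence $u_j=u_{j-1}+\beta\langle\sigma\rangle_{u_{j-1}}$, as in Ref. [10]. Squaring the recursion gives

$$
|u_j|^2\le u_0^2\exp\left[-\frac{\kappa j}{|z|^2+2u_0^2}\right].
$$

Let $\epsilon_j=\|\lambda_j-u_j\|$. The commutator of $\lambda_j$ with its adjoint gives $\|(\lambda_j-u_j)^\dagger\|^2\le\epsilon_j^2+\beta^2j$.

Let $Y_l$ be uniformly bounded operators on emitter $l$, each with zero mean in the steady state of $\mathcal L^{u_{l-1}}$. For $j\le J$, apply (S3) to $Z(s)=\beta\sum_{l\le j}\exp(s\mathcal L^{u_{l-1}})Y_l$. Here

$$
\mathcal E(Z)\lesssim e^{-s}(\beta^3j^2+\beta^2j),\qquad\|\mathcal LZ-Z'\|\lesssim e^{-s/2}\beta\sum_{l<j}(\epsilon_l+\sqrt\beta).
$$

It follows that

$$
\Big\|\beta\sum_{l\le j}Y_l\Big\|\lesssim\sqrt\beta+\beta\sum_{l<j}\epsilon_l.
$$

With $Y_l=\sigma_l-\langle\sigma\rangle_{u_{l-1}}$ the left side is $\epsilon_j$, so Gronwall's inequality gives $\epsilon_j=O(\sqrt\beta)$. With $Y_l=\mathcal L^{u_{l-1}}\sigma_l$ we then get $\|\mathcal L\lambda_J\|=O(\sqrt\beta)$. Consequently, up to errors $O(\sqrt\beta)$,

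$$
\beta P_j=|u_j|^2,\qquad\beta T_J=\delta^2|u_J|^2,\qquad\beta q_j=\beta P_{j-1}\nu_j.
$$

Using (S8),

$$
\gamma\beta^2\sum_{j\le J}q_j=\beta^2\sum_{j\le J}P_{j-1}(P_{j-1}-P_j)+O(\sqrt\beta)=\tfrac12(u_0^4-|u_J|^4)+O(\sqrt\beta).
$$

For the tail, $\langle n_>^3\rangle\le\langle n_>\rangle^{1/2}\langle n^5\rangle^{1/2}$ and $\langle n_>\rangle\le P_J/\gamma$. Equations (S5) and (S32) then give $\beta^2Q_J\le C|u_J|+o(1)$, with $C$ independent of $x_0$.

Let $\beta\to0$ and then $x_0\to\infty$. We obtain $\gamma\sum_jq_j/P^2\to\frac12$, so $\mathcal C\to3$. ∎

### Weak drive

Fix $\beta$ and $\delta$, and put $J=\lceil\log^2P\rceil$. Constants are now independent of $P$, and $O^*$ allows powers of $J$.

Let $Y$ be a quadratic form in $\alpha,\sigma_1,\dots,\sigma_J$ with bounded coefficients. By (S2), $\mathcal LY$ is a quadratic form $\mathcal L'Y$ plus terms of the type $\sigma^\dagger\times$(cubic form). By (S5) these extra terms have norm $O^*(P^{3/2})$.

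If $\langle0|$ is the ground state, then $\langle0|\mathcal L'Y=\langle0|Y(K+P/2)$. The matrix $K+P/2$ is block triangular in $n$, and its diagonal blocks have Hermitian part at most $-\gamma n/2$. Hence $e^{s\mathcal L'}Y$ converges to a multiple of $\alpha^2$. Its coefficients do not depend on $P$, and they converge with error $O^*(e^{-\gamma s/4})$.

Applying (S3) to the decaying part gives, for $j\le J$,

$$
a_j^2=Pm_j+O^*(P^{3/2}),\qquad2\sqrt\beta X_j=P\Delta_j+O^*(P^{3/2}),\tag{S33}
$$

with numbers $m_j$ independent of $P$, $m_0=1$ and $\Delta_j=m_j-m_{j-1}$.

For fixed $N$ and $\tau=0$, the order-$P$ part of (S30) is

$$
m_N=t_0^{2N}+\sum_{j\le N}w_{N-j}(0)\Delta_j.
$$

The Parseval integral for $w_m(0)$ gives $\sum_mw_m(0)x^m=\beta y/[2z(1-x)]$. Therefore $\Delta(x)=\sum_j\Delta_jx^j$ obeys $1+\Delta=y^2+\beta y\Delta/(2z)$, which is Eq. (6).

A zero of the denominator in Eq. (6) requires $(2z-3\beta)x=2z+\beta$, and this forces $|x|>1$. Since $y$ has an absolutely convergent Taylor series, Wiener's lemma gives $\sum_j|\Delta_j|<\infty$.

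It remains to show that $Q_J=o(P^2)$. By (S16),

$$
(T_J+P_J/4)^{1/2}=\|(\tfrac12-ik)a_J\|\le|z|\alpha|t_0|^J+2\beta\sum_{j\le J}\|t^{J-j}F_j\|.
$$

The first term on the right is $o(P)$. By (S33), each summand is at most $P|\Delta_j|/(2\sqrt\beta)+O^*(P^{3/2})$.

For fixed $j$,

$$
\|(U_s-1)F_j\|^2\le2s\|F_j\|\|\mathcal LF_j\|=O(sP^2),
$$

so the spectral measures of $F_j/P$ are tight. Since $t^m\to0$ uniformly on bounded frequency intervals, $\|t^{J-j}F_j\|=o(P)$. Dominated convergence now gives $T_J+P_J/4=o(P^2)$.

Finally, $n_>^3\le4n_>+3n(n-1)(n-2)$, so $\mu_J=o(P^2)$ by (S5) and (S8). Equation (S32) then gives $Q_J=o(P^2)$. With (S33),

$$
\frac1{P^2}\sum_jq_j\to\frac1{4\beta}\sum_j|\Delta_j|^2,
$$

which completes the proof of Theorem 2. ∎
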